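\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{introtheo}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\Sk{\mathfrak S}
\def\fM{\mathfrak M}
\def\cO{\mathcal O}
\def\cE{\mathcal E}
\def\cR{\mathcal R}
\def\cM{\mathcal M}
\def\cN{\mathcal N}
\def\cH{\mathcal H}
\def\Rt{\widetilde{\mathcal R}}
\def\be{\mathbf e}
\def\bn{\mathbf n}
\def\eps{\varepsilon}
\def\BdR{B_{\mathrm{dR}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\Frac}{Frac}

\title{Algebraic Frobenius matrices and\\ potentially semi-stable representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By work of Caruso and Gao, a $p$-adic Galois representation of finite
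$E(u)$-height is potentially semi-stable. We replace this sufficient condition
by a necessary and sufficient one: in some basis, the Frobenius of the
$(\varphi,\tau)$-module must be algebraic over the meromorphic functions on the
open unit disc, and unbranched on an explicit countable set. It is enough to
check this on one annulus, whose size is optimal. We also compute the radius of
overconvergence of every potentially semi-stable representation, and we classify
the representations of finite height with no restriction on the height.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents
\bigskip\noindent\hrulefill\bigskip

Fix a prime $p$, possibly $2$, and a perfect field $k$ of characteristic $p$.
Put $W=W(k)$ and $F=W[1/p]$, with Frobenius $\sigma$. Let $K/F$ be totally
ramified of degree $e$, and let $\pi$ be a uniformizer of $K$ with minimal
polynomial $E(u)$. Choose compatible $p^n$-th roots $\pi_n$ of $\pi$, and put
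$K_n=K(\pi_n)$, $K_\infty=\bigcup K_n$ and $G_\infty=\Gal(\bar K/K_\infty)$. Let
$\Sk=W[[u]]$, with $\varphi(u)=u^p$, and let $\cE$ be the fraction field of the
$p$-adic completion of $\Sk[1/u]$.

Throughout, $V$ is a $p$-adic representation of $G_K=\Gal(\bar K/K)$ of
dimension $d$, and $T$ is a stable lattice in $V$. We write $M(V)$ and $M(T)$
for the \'etale $\varphi$-modules underlying their $(\varphi,\tau)$-modules
\cite{Car}. The functor $M$ is contravariant, and the cyclotomic character
$\chi$ has weight $1$. A \emph{$\varphi$-lattice} is a finitely generated
$\varphi$-stable $\Sk$-submodule of $M(T)$ which generates $M(T)$. It has
\emph{height dividing $U$} if $U$ kills the cokernel of its linearized
Frobenius.

Kisin \cite{Kis} showed that semi-stable representations with non-negative
weights have finite $E(u)$-height, that is, they admit a $\varphi$-lattice of
height dividing a power of $E$. Liu \cite[Question 4.3.1(2)]{Liu} asked whether
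finite $E(u)$-height implies potential semi-stability. A positive answer, for
$p>2$ and $k$ finite, is Theorem~3 of \cite{Car}. Ozeki found a gap in its
proof, and Gao \cite{Gao} proved a corrected statement for all $p$ and $k$. Let
$m_0$ be the largest integer with $\mu_{p^{m_0}}\subset K^{\mathrm{ur}}$. Gao's
theorem says that $T$ has finite $E(u)$-height if and only if $V|_{G_{K_{m_0}}}$
extends to a semi-stable representation of $G_K$ with non-negative weights. See
\cite{Poy} for another approach and \cite{Mon} for a relative version.

The hypothesis of these results is that $\varphi$ is defined on the whole unit
disc and degenerates only along $E$. This is much stronger than potential
semi-stability. Our aim is to find a condition on $\varphi$ that is equivalent
to it.

Normalize the valuation by $v(p)=1$. Let $\cO$ be the ring of power series over
$F$ converging on the open unit disc. For $s>0$, let $\cO_s$ be the ring of
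Laurent series converging on the annulus $0<v(u)\leq s$. Their fraction fields
are denoted by $\cM$ and $\cM_s$. The Robba ring is $\cR=\bigcup_s\cO_s$, and
its bounded elements form a subfield $\cE^\dagger$ of $\cE$. By a
\emph{Frobenius matrix} of $V$ we mean a matrix with entries in $\cE^\dagger$
that represents $\varphi$ in some basis of $M(V)$. Every $V$ has one
\cite{GL,GP}.

Let $\Omega$ be the smallest subset of $\bar K$ that contains $\pi$ and is stable
under $p$-th powers, $p$-th roots, and the automorphisms of $\bar K$ inducing a
power of $\sigma$ on $F$. It is countable. An element algebraic over $\cM$
(resp.\ $\cM_s$) is \emph{unbranched on $\Omega$} if its minimal polynomial
splits over $\bar K((u-y))$ for every $y\in\Omega$ in the disc (resp.\ in the
annulus). Finally, let $\nu$ be the largest integer with $E\in F[u^{p^\nu}]$, and
put $e_0=e/p^\nu$. Thus $e_0=e$ if $p\nmid e$.

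\begin{introtheo}\label{th1}
The following conditions are equivalent.
\begin{enumerate}
\item[(i)] $V$ is potentially semi-stable.
\item[(ii)] $V$ has a Frobenius matrix whose entries are algebraic over $\cM$
and unbranched on $\Omega$.
\item[(iii)] $V$ has a Frobenius matrix whose entries are algebraic over
$\cM_{1/e_0}$ and unbranched on $\Omega$.
\item[(iv)] $V$ has a Frobenius matrix whose entries are algebraic over
$\cM_{1/e_0}$, and the eigenvalues of its Sen operator are integers.
\end{enumerate}
\end{introtheo}

In particular, $V$ is potentially semi-stable as soon as one Frobenius matrix is
meromorphic on $0<v(u)\leq 1/e_0$, whatever its zeros and poles. We show in
\S\ref{ss:ex} that the theorem is sharp in three respects, for every $K$ and
$\pi$. The number $1/e_0$ cannot be lowered. The conditions on $\Omega$ and on
the Sen operator cannot be dropped. And $\cM$ cannot be replaced by $\Frac\Sk$.

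We next determine how far a Frobenius matrix can converge. Let $\rho(V)$ be the
supremum of the $s$ such that $V$ has a Frobenius matrix with entries in
$\cO_s$. Identify $G_\infty$ with the absolute Galois group of $k((u))$, and give
it the upper ramification filtration in Serre's numbering. For $V$ potentially
semi-stable, let $b(V)$ be the infimum of the $\mu>0$ such that $G_\infty^\mu$
acts trivially on $D_{\mathrm{pst}}(V)$.

\begin{introtheo}\label{th2}
If $V$ is potentially semi-stable, then
\[\rho(V)=\frac1{(p-1)\,b(V)}\in(0,+\infty].\]
Otherwise $\rho(V)\leq 1/e_0$, and this bound is attained for every $K$ and
$\pi$.
\end{introtheo}

This leads to the classification of the representations of finite height with no
reference to $E(u)$, a topic raised in the introduction of \cite{Gao}. Let $K^t$
be the maximal tamely ramified extension of $K$, and let $m$ be the largest
integer with $\mu_{p^m}\subset K^t$.

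\begin{introtheo}\label{th3}
{\bf 1.} The module $M(T)$ has a $\varphi$-lattice if and only if $V$ becomes
semi-stable, with non-negative weights, over a finite tamely ramified extension
of $K_m$. If the weights are at most $h$, it then has a free $\varphi$-lattice of
height dividing $u^{p-1}\varphi^m(E)^h$.

\smallskip\noindent
{\bf 2.} It has a $\varphi$-lattice of height dividing some $U\in\Sk$ with
$U(0)\neq0$ if and only if $V$ becomes semi-stable, with non-negative weights,
over $K_{m_0}$. One can then take $U=\varphi^{m_0}(E)^h$.
\end{introtheo}

The proofs use the connection on $\cR\otimes M^\dagger(V)$ constructed by Gao and
by Poyeton. An algebraic Frobenius makes this connection isomorphic, over a
finite covering, to its rotations by $p$-power roots of unity. Its set of poles
is not stable under these rotations, so the poles must have finite local
monodromy. This argument is in the spirit of the work of Sch\"afke and Singer on
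Mahler systems \cite{SS}. For the converse, we algebraize the finite extension
over which $V$ becomes semi-stable, and then factor a transition matrix.

The dictionary between connections and $p$-adic Hodge theory is due to Berger
\cite{Ber,Ber2} for the cyclotomic tower and to Poyeton \cite{Poy} for the
Kummer tower. Propositions \ref{p:dR}(1) and \ref{p:comp} are variants of it,
which we prove in the form we need. Proposition \ref{p:ant} is a form of the
Frobenius antecedent theory of Christol and Dwork \cite{CD}; a bound for
ramification in terms of the convergence of Frobenius already appears in
\cite[\S6.4]{Ked1}.

\numberwithin{equation}{section}

\section{The connection on a $(\varphi,\tau)$-module}

This section fixes notation and states the results on overconvergence that we
use. Bases are written as row vectors. We write $v_s$ for the Gauss valuation on
the circle $v(u)=s$. For a matrix $A$, we put
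$A_{[j]}=A\,\varphi(A)\cdots\varphi^{j-1}(A)$.

\subsection{Analytic elements}

Let $\Rt$ be the ring $\widetilde B^\dagger_{\mathrm{rig}}$ of \cite{Ber}. It
contains $\cR$, via $u=[\underline\pi]$ with $\underline\pi=(\pi_n)_n$, and it
contains the henselian field $\widetilde B^\dagger$. We have
$\Rt=\bigcup_s\bigcap_{J\subset(0,s]}\widetilde B^J$. Here the $\widetilde B^J$
are Banach algebras, indexed by closed intervals in such a way that
$\widetilde B^J$ contains the functions on the annulus $v(u)\in J$.

Put $t=\log[\underline\eps]$ and $\lambda=\prod_{n\geq0}\varphi^n(E/E(0))\in\cO$.
The quotient $t/\lambda$ is a nonzero element of $\widetilde B^\dagger$
\cite[\S3.1.1]{Car}, hence a unit of $\Rt$. Define $c:G_K\to\Z_p$ by
$g(u)=[\underline\eps]^{c(g)}u$, so that $G_\infty=c^{-1}(0)$. We adjoin a variable
$\ell=\log u$, with $\varphi(\ell)=p\ell$ and $g(\ell)=\ell+c(g)t$.

Choose $\tau$ in the wild inertia group with $\chi(\tau)=1$ and $c(\tau)\neq0$.
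Then $\tau^a$ is defined for $a\in\Z_p$, and
\begin{equation}\label{e:dec}
g\in\tau^{c(g)/c(\tau)}\,G_\infty\qquad\text{for all $g\in G_K$ close to $1$.}
\end{equation}
Call $x\in\Rt$ \emph{analytic} if, for some $s$ and every $J\subset(0,s]$, the map
$\Z_p\to\widetilde B^J$, $a\mapsto\tau^ax$, is locally analytic. Multiplication by
$t$ is a closed embedding of $\widetilde B^J$ into itself, so $x$ is analytic if
$tx$ or $\lambda x$ is. An element of $\Rt[1/t,\ell]$ is called analytic if it
is a polynomial in $1/t$ and $\ell$ with analytic coefficients.

The analytic elements form a ring containing $\cR[1/\lambda]$. By the implicit
function theorem, this ring also contains every element of $\widetilde B^\dagger$
that is algebraic over $\cE^\dagger$. It carries the derivation
\[\partial=\frac1{c(\tau)\,t}\cdot\frac d{da}\,\tau^a\Big|_{a=0}.\]
We have $\partial\varphi=p\varphi\partial$ and $\partial\ell=1$, and
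$\partial=u\frac d{du}$ on $\cR$. The same formula defines $\partial$ on the
vectors of $\Rt[1/t,\ell]\otimes V^\vee$ with analytic coordinates.

\subsection{Overconvergence}

\begin{theo}[Gao, Poyeton]\label{t:GP}
\begin{enumerate}
\item The analytic elements of $\Rt$ fixed by $G_\infty$ form the ring
$\bigcup_n\varphi^{-n}(\cR)$.
\item $M(V)$ descends to an \'etale $\varphi$-module
$M^\dagger(V)\subset(\widetilde B^\dagger\otimes V^\vee)^{G_\infty}$ over
$\cE^\dagger$. A basis of $M^\dagger(V)$ is a basis of
$\widetilde B^\dagger\otimes V^\vee$, and its coordinates are analytic.
\item The operator $\lambda\partial$ preserves $\cR\otimes M^\dagger(V)$.
\end{enumerate}
\end{theo}

For (1) and (2), see \cite[Theorems 1.1.2 and 1.2.1, \S6]{GP}. For (3) and the
analyticity in (2), see \cite[\S4]{Gao} and \cite[\S2]{Poy}; up to sign,
$\lambda\partial$ is the operator $N_\nabla$ of these papers.

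Let $\be$ be a basis of $M(V)$ giving a Frobenius matrix $A$. Its
$\cE^\dagger$-span is \'etale, as one sees by intersecting it with $M(T)$.
Extension of scalars from $\cE^\dagger$ to $\cE$ is fully faithful on \'etale
$\varphi$-modules \cite[Proposition 1.2.7]{Ked2}. Hence $\be$ is a basis of
$M^\dagger(V)$. We may therefore write $\partial\be=\be B$, with
$B\in\lambda^{-1}\Mat_d(\cO_\eps)$ for some $\eps>0$. The relation
$\partial\varphi=p\varphi\partial$ gives
\begin{equation}\label{e:AB}
\partial A_{[j]}+BA_{[j]}=p^jA_{[j]}\,\varphi^j(B).
\end{equation}
For $\zeta\in\mu_{p^j}$, define a matrix over $F(\zeta)\otimes\cE^\dagger$ by
\[R_\zeta=A_{[j]}(u)\,A_{[j]}(\zeta u)^{-1}.\]
The substitution $u\mapsto\zeta u$ commutes with $\partial$ and fixes
$\varphi^j(B)$. So \eqref{e:AB} implies
\begin{equation}\label{e:R}
\partial R_\zeta+B(u)R_\zeta=R_\zeta\, B(\zeta u).
\end{equation}

\section{Algebraic Frobenius matrices}

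We now prove Theorem \ref{th1}. The first two subsections show that each of
(iii) and (iv) implies (i). The third shows that (i) implies (ii).

\subsection{The singularities of the connection}

Keep $\be$, $A$, $B$ and $\eps$ as above. Shrink $\eps$ so that, over
$\widetilde B^J$ for every $J\subset(0,\eps]$, the element $t/\lambda$ is a unit
and $\be$ is a basis with analytic coordinates. Fix $n$ with $1/(ep^n)\leq\eps$
and a root $x$ of the Eisenstein polynomial $\varphi^n(E)$. The completion of
$\cM_\eps$ at $x$ is $F(x)((z))$, where $z=\log(u/x)$ and $\partial=d/dz$. Let
$M_x$ be the $F(x)((z))$-vector space with basis $\be$, with its connection
$\partial$.

\begin{prop}\label{p:sing}
Suppose that the entries of $A$ are algebraic over $\cM_{1/e_0}$. Then $M_x$ has
a basis $y_1,\dots,y_d$ such that $z\partial y_i=\beta_iy_i$ with $\beta_i\in\Q$.
If the entries of $A$ are also unbranched on $\Omega$, one can take all
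$\beta_i=0$.
\end{prop}

\begin{proof}
Put $j=n+\nu+1$. There is $\zeta\in\mu_{p^j}$ such that $\zeta x$ is not a root of
$\varphi^n(E)$. Otherwise, since this polynomial is irreducible, its set of roots
would be stable under $\mu_{p^j}$. It would then lie in $F[u^{p^j}]$, and $E$ would
lie in $F[u^{p^{\nu+1}}]$, contrary to the definition of $\nu$. The other zeros of
$\lambda$ have valuation different from $v(x)$. Hence $B(\zeta u)$ has no pole at
$x$, and there is $H_0\in\GL_d(F(x,\zeta)[[z]])$ with
$\partial H_0+B(\zeta u)H_0=0$.

The entries of $\varphi^i(A)$ are algebraic over $\cM_{1/(e_0p^i)}$, and
$1/(e_0p^{j-1})=v(x)$. So the entries of $\varphi^i(A)(u)$ and
$\varphi^i(A)(\zeta u)$, for $0\leq i<j$, generate a finite extension of
$F(\zeta)\otimes\cM_{v(x)}$. Expansion at $x$ extends to an embedding of this
extension into $\kappa((z^{1/r}))$, for some finite extension $\kappa/F(x,\zeta)$
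and some $r\geq1$. The embedding commutes with $\partial$, because derivations
extend uniquely to algebraic extensions. By \eqref{e:R}, $\be R_\zeta H_0$ is a
horizontal basis of $\kappa((z^{1/r}))\otimes M_x$.

Decompose its vectors according to a basis of $\kappa$ over $F(x)$ and to the
powers of $z$ modulo $\Z$. Each component is horizontal and has the form
$z^{-\beta}y$, with $y\in M_x$ and $\beta\in\frac1r\Z$. These vectors $y$ span $M_x$
and satisfy $z\partial y=\beta y$. This proves the first assertion.

Now suppose that the entries of $A$ are unbranched on $\Omega$, and extend $\sigma$
to $\bar K$. For $i<j$, the points $\sigma^{-i}(x^{p^i})$ and
$\sigma^{-i}((\zeta x)^{p^i})$ lie in $\Omega$ and have valuation at most $1/e_0$.
Hence the entries of $\varphi^i(A)(u)$ and $\varphi^i(A)(\zeta u)$ are roots of
polynomials that split over $\bar K((z))$. We can then take $r=1$ and $\beta=0$.
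\end{proof}

\subsection{From horizontal sections to periods}

For $J\ni v(x)$, the map $\varphi^{-n}$ induces a continuous $G_K$-equivariant
homomorphism $\iota:\widetilde B^J\to\BdR^+$ \cite[\S2]{Ber}. It sends
$\varphi^n(E)$ to a uniformizer. It therefore induces an embedding
$F(x)((z))\to\BdR^{G_\infty}$, under which $x\mapsto\pi_n$ and $z$ becomes a
uniformizer. We thus view $M_x$ inside $(\BdR\otimes V^\vee)^{G_\infty}$; a basis of
$M_x$ is then a $\BdR$-basis of $\BdR\otimes V^\vee$. Put $t_n=\iota(t)=t/p^n$. For
$g\in G_{K_n}$ we have $g(z)=z+c(g)t_n$.

Let $y\in M_x$ lie in $t^{-h}\BdR^+\otimes V^\vee$, and consider the Banach space
$Q_r=(t^{-h}\BdR^+/t^r\BdR^+)\otimes V^\vee$. The map $a\mapsto\tau^ay$ is locally
analytic with values in $Q_r$, and
\begin{equation}\label{e:der}
\frac d{da}\,\tau^ay=\tau^a\big(c(\tau)\,t_n\,\partial y\big).
\end{equation}
Indeed, if the coordinates of $y$ in $\be$ lie in $\cO_\eps[1/\lambda]$, this follows
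from the definition of $\partial$ and the continuity of $\iota$. Such vectors are
$z$-adically dense in $M_x$, which gives the general case.

\begin{prop}\label{p:dR}
\begin{enumerate}
\item If $M_x$ has a horizontal basis, then $V$ is de Rham.
\item If $z\partial y=\beta y$ with $0\neq y\in M_x$ and $\beta\in\Q$, then $\beta$ is
congruent modulo $\Z$ to a Sen weight of $V^\vee$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $C$ be the completion of $\bar K$.

(1) Let $y_1,\dots,y_d$ be a horizontal basis, contained in
$t^{-h}\BdR^+\otimes V^\vee$. By \eqref{e:der}, the image of $y_i$ in $Q_r$ is fixed
by $\tau^a$ for small $a$. By \eqref{e:dec}, it is fixed by an open subgroup of
$G_K$. For large $r$ these images are linearly independent over $\bar K$, since
the $y_i$ form a $\BdR$-basis. Hilbert's Theorem 90 now gives
$\dim_KQ_r^{G_K}\geq d$.

The space $\bigoplus_i(C(i)\otimes V^\vee)^{G_K}$ has finite dimension. So the
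$Q_r^{G_K}$ have finite dimension, and their transition maps are injective for
large $r$. These maps are therefore eventually bijective. The inverse limit has
dimension at least $d$ and is contained in $D_{\mathrm{dR}}(V^\vee)$.

(2) After multiplying $y$ by a power of $z$, we may assume that
$y\in\BdR^+\otimes V^\vee$ and that its image $\bar y\in C\otimes V^\vee$ is nonzero.
Let $\alpha\in C^\times$ be the image of $z/t_n$. Then
$\chi(g)g(\alpha)=\alpha+c(g)$ for $g\in G_{K_n}$. For small $a$, equation
\eqref{e:der} reads
\[\frac d{da}\,\tau^a\bar y=\frac{\beta\,c(\tau)}{\alpha+a\,c(\tau)}\,\tau^a\bar y.\]
Solving it and using \eqref{e:dec}, we get for $g$ close to $1$
\[g(\bar y)=\big(1+c(g)/\alpha\big)^\beta\,\bar y
=\chi(g)^\beta\,\big(g(\alpha)/\alpha\big)^\beta\,\bar y.\]
Since $\beta$ is rational, we can choose a value of $\alpha^\beta$ in $C$. By
continuity, $g(\alpha^\beta)/\alpha^\beta=(g(\alpha)/\alpha)^\beta$ for $g$ close to
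$1$. So an open subgroup acts on $\bar y/\alpha^\beta$ through $\chi^\beta$, and
$\beta$ is a Sen weight.
\end{proof}

Under condition (iii), Proposition \ref{p:sing} provides a horizontal basis of
$M_x$. Under condition (iv), the $\beta_i$ are integers by Proposition
\ref{p:dR}(2), and the $z^{-\beta_i}y_i$ form a horizontal basis. In both cases $V$
is de Rham. It is then potentially semi-stable by the $p$-adic monodromy theorem
\cite{Ber}.

\subsection{The converse}\label{ss:conv}

Suppose that $V$ is semi-stable over a finite Galois extension $L/K$. Let $L_0$ be
the maximal unramified extension of $F$ in $L$, and let
$D=D_{\mathrm{st},L}(V^\vee)$. By \cite[\S\S2--3]{Ber}, $D$ is contained in
$\Rt[1/t,\ell]\otimes V^\vee$, and an $L_0$-basis of $D$ is a basis of this module.
We normalize the monodromy operator as $N=-d/d\ell$.

Let $D'=\exp(\ell N)D$. This is the image of $D$ under $\ell\mapsto0$, so it lies in
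$\Rt[1/t]\otimes V^\vee$. It is stable under $\varphi$ and $G_\infty$, and the latter
acts through $\Delta=\Gal(LK_\infty/K_\infty)$. Since $\partial$ kills $D$, it acts on
$D'$ as $N$ acts on $D$.

Let $\cE'\subset\widetilde B^\dagger$ be the unramified extension of the henselian
field $\cE^\dagger$ whose residue field is the field of norms of $LK_\infty$. It is
Galois with group $\Delta$, and it contains $L_0$. The ring
$\cR'=\cE'\otimes_{\cE^\dagger}\cR$ is again a Robba ring, with bounded subring
$\cE'$.

By Krasner's lemma, the residue extension of $\cE'/\cE^\dagger$ is defined by a monic
separable polynomial in $k[u][Y]$. Lift it to a monic $Q\in W[u][Y]$. The set
$\Omega$ is countable and $\Z_p$ is not. So, after replacing $Q(u,Y)$ by
$Q(u+pa,Y)$ for a suitable $a\in\Z_p$, we may assume that the discriminant of $Q$
has no zero in $\Omega$. By Hensel's lemma, $Q$ splits in $\cE'$. Let $\cH$ be the
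field generated by its roots over $L_0(u)$. The group $\Delta$ acts faithfully on
$\cH$. The elements of the compositum $\cH\cdot\varphi(\cH)\subset\cE'$ are algebraic
over $F(u)$ and unbranched on $\Omega$.

By Hilbert's Theorem 90, $\cH\otimes_{L_0}D'$ has a basis $\bn$ fixed by $\Delta$.
Write
\[\varphi(\bn)=\bn\Phi,\qquad\partial\bn=\bn\Theta.\]
The entries of $\Phi$ and $\Theta$ lie in $\cH\cdot\varphi(\cH)$. They are fixed by
$G_\infty$, so they also lie in $\cE^\dagger$. Let $\cN$ be the $\cR$-module with
basis $\bn$. It is a $\varphi$-module with connection, and its horizontal sections
over $\cR'[\ell]$ are spanned by $D$.

\begin{prop}\label{p:comp}
If $\be$ is a basis of $M^\dagger(V)$, then $\be=\bn P$ with
$P\in\Mat_d(\cR[1/\lambda])$ and $\det P\neq0$.
\end{prop}

\begin{proof}
Both $\be$ and $\bn$ are bases of $\Rt[1/t]\otimes V^\vee$ fixed by $G_\infty$. So
$P\in\GL_d(\Rt[1/t])$, and $P$ is fixed by $G_\infty$.

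Let $X$ and $\Pi$ be the coordinate matrices, in a basis of $V^\vee$, of $\be$ and of
a basis of $D$. For $g\in G_L$, the matrix $g(\Pi^{-1})$ is the product of $\Pi^{-1}$
and the matrix of $g$ on $V^\vee$. Since $\tau^a$ translates $\ell$ by $a\,c(\tau)t$,
it follows that $\Pi^{-1}$ is analytic. Now $P=Z^{-1}(\Pi^{-1})|_{\ell=0}\,X$ for some
$Z\in\GL_d(\cH)$, so $P$ is analytic.

By Theorem \ref{t:GP}(1), $\lambda^hP$ has entries in $\varphi^{-i}(\cR)$ for some
$h,i\geq0$. The relation $PA=\Phi\varphi(P)$ gives
\[\lambda^hP=(E/E(0))^h\,\Phi\,\varphi(\lambda^hP)\,A^{-1},\]
which allows us to lower $i$ step by step to $0$.
\end{proof}

The next lemma moves the transition matrix from an annulus to the disc. A similar
factorization underlies \cite[Lemma 1.3.13]{Kis}.

\begin{lemma}\label{l:glue}
For every basis $\bn'$ of $\cN$, there is $P'\in\GL_d(\cM)$ such that $\bn'P'$ is a
basis of $M^\dagger(V)$.
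\end{lemma}

\begin{proof}
By Proposition \ref{p:comp}, $\be=\bn'\lambda^{-h}P_1$ with $P_1\in\Mat_d(\cO_\eps)$.
We may take $\eps$ rational and such that $\det P_1$ has no zero on the circle
$v(u)=\eps$. Approximating $P_1^{-1}$ on this circle, we find a matrix $P_0$ over
$F[u,u^{-1}]$ with $v_\eps(P_1P_0-1)>0$.

Successive approximation (Birkhoff factorization) gives $P_1P_0=P_+P_-$, where $P_+$
is a power series in $u$, $P_-$ is a power series in $u^{-1}$, both converge on the
circle, and $v_\eps(P_\pm-1)>0$. Then $P_-$ and its inverse converge and are bounded
on $v(u)\leq\eps$, so $P_0P_-^{-1}\in\GL_d(\cE^\dagger)$. Moreover
$P_+=P_1P_0P_-^{-1}$ is a power series converging on $0<v(u)\leq\eps$, so
$P_+\in\Mat_d(\cO)$. The basis $\be P_0P_-^{-1}=\bn'\lambda^{-h}P_+$ has the required
form.
\end{proof}

Apply the lemma to $\bn$. We obtain the Frobenius matrix $P'^{-1}\Phi\,\varphi(P')$,
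whose entries are algebraic over $\cM$ and unbranched on $\Omega$. So (i) implies
(ii). Clearly (ii) implies (iii), and (i) and (ii) together imply (iv). Theorem
\ref{th1} is proved.

\section{Convergence of Frobenius and ramification}

In this section we prove Theorem \ref{th2} and the sharpness of Theorem \ref{th1}.
Until \S\ref{ss:ex}, $V$ is potentially semi-stable, $b=b(V)$, and the notation is
that of \S\ref{ss:conv}.

\subsection{Descent along Frobenius}

Write $\binom\partial i\bn=\bn\Theta_i$, and form the Taylor series
$Y(u,w)=\sum_i\Theta_i(u)(w-1)^i$. For $s$ such that $\Theta\in\Mat_d(\cO_s)$, put
\[f(s)=\max\Big(0,\ \limsup_{i\to\infty}\frac{-v_s(\Theta_i)}i\Big).\]
The function $f$ is convex, and $p^{-f(s)}$ is the normalized generic radius of
convergence. The monodromy representation of $\cN$ is given by the action of the
inertia group of $G_\infty$ on $D$. By the theorem of Christol--Mebkhout, Crew,
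Matsuda and Tsuzuki \cite[\S5]{Ked1}, the highest slope of $\cN$ is the highest
ramification break of this representation. This means that
\begin{equation}\label{e:slope}
f(s)=bs\qquad\text{for all small }s>0.
\end{equation}
Another basis $\bn'$ of $\cN$ gives objects $\Phi',\Theta',Y',f'$, and $f'$ also
satisfies \eqref{e:slope}. If $\varphi^j(\bn')=\bn G$, the relation
$\partial\varphi^j=p^j\varphi^j\partial$ gives
\begin{equation}\label{e:Y}
G(u)^{-1}\,Y(u,w)\,G(uw)=\sum_i\varphi^j(\Theta_i')\,(w^{p^j}-1)^i.
\end{equation}
By \eqref{e:slope}, both sides converge on any given disc $v(w-1)\geq r>0$ once
$v(u)$ is small enough.

Fix $\eps$ such that $\Theta\in\Mat_d(\cO_\eps)$, $\Phi\in\GL_d(\cO_\eps)$, and
\eqref{e:slope} holds on $(0,\eps]$. For $\zeta\in\mu_{p^j}$, put
$S_\zeta=\Phi_{[j]}(u)\,\Phi_{[j]}(\zeta u)^{-1}$.

\begin{prop}\label{p:ant}
Let $s>0$ be rational, and let $j\geq1$ be such that $s'=s/p^{j-1}\leq\eps$. Consider
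the condition
\[(*)\qquad S_\zeta\text{ has entries in }F(\zeta)\otimes\cM_{s'}
\text{ for every }\zeta\in\mu_{p^j}.\]
\begin{enumerate}
\item If $(p-1)bs<1$, then $(*)$ holds.
\item If $(*)$ holds, then $\cN$ has a basis in which the matrix of $\varphi$ lies in
$\GL_d(\cO_s)$, and $(p-1)bs\leq1$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We have $bs'<1/(p^{j-1}(p-1))\leq v(\zeta-1)$. So $Y(u,\zeta)$ converges on
$0<v(u)\leq s'$. Equation \eqref{e:Y}, with $\bn'=\bn$ and $w=\zeta$, shows that
$Y(u,\zeta)=S_\zeta$.

(2) As in \eqref{e:R}, we have
$\partial S_\zeta+\Theta(u)S_\zeta=S_\zeta\Theta(\zeta u)$. The coefficients of this
equation have no pole on $0<v(u)\leq s'$, so $S_\zeta$ has none either. The $S_\zeta$
thus define a semilinear action of $\mu_{p^j}$ on the free module with basis $\bn$
over $F(\mu_{p^j})\otimes\cO_{s'}$. This action is compatible with
$\Gal(F(\mu_{p^j})/F)$. By Galois descent, the module descends to a projective module
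over $\varphi^j(\cO_{ps})$, which is free because $\cO_{ps}$ is a B\'ezout domain.

We obtain an invariant basis $\bn G$, with $G\in\GL_d(\cO_{s'})$. The basis
$\varphi^j(\bn)$ of $\cN$ is also invariant. So the two differ by an element of
$\GL_d(\varphi^j(\cR))$, and $\bn G=\varphi^j(\bn')$ for a basis $\bn'$ of $\cN$. The
formulas
\[\varphi^j(\Phi')=G^{-1}\Phi\,\varphi(G),\qquad
p^j\varphi^j(\Theta')=G^{-1}(\partial G+\Theta G)\]
show that $\Phi'\in\GL_d(\cO_s)$ and $\Theta'\in\Mat_d(\cO_{ps})$.

It remains to prove the inequality. Put $\psi(r)=\min(pr,r+1)$, and let $r>bs'$ be
rational. The map $w\mapsto w^{p^j}$ is a Galois covering of the disc
$v(w-1)\geq\psi^j(r)$ by the disc $v(w-1)\geq r$. Its group consists of the $p^j$-th
roots of unity in the latter disc. The left side of \eqref{e:Y} converges for
$0<v(u)\leq s'$ and $v(w-1)\geq r$. It is invariant under the covering group when
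$v(u)$ is small, hence for all $u$. So it descends to an analytic function of
$w^{p^j}$, which means that $f'(ps)\leq\psi^j(r)$.

On the other hand, $f'(ps)\geq bps$, by convexity and \eqref{e:slope}. Letting $r$
tend to $bs'$, we get $p^jbs'\leq\psi^j(bs')$. But $\psi(r)\leq pr$, with equality only
for $r\leq1/(p-1)$. Therefore $bs=p^{j-1}bs'\leq1/(p-1)$.
\end{proof}

\subsection{Computation of $\rho(V)$}

Let $A$ be a Frobenius matrix, in a basis $\be=\bn P$. Shrink $\eps$ so that
$P\in\GL_d(\cM_\eps)$. From $PA_{[j]}=\Phi_{[j]}\varphi^j(P)$ we get
\begin{equation}\label{e:SR}
S_\zeta=P(u)\,R_\zeta\,P(\zeta u)^{-1}.
\end{equation}
If $A$ has entries in $\cM_s$, then $A_{[j]}$ has entries in $\cM_{s/p^{j-1}}$. So $(*)$
holds for large $j$, and $(p-1)bs\leq1$.

Conversely, let $s$ be rational with $(p-1)bs<1$. Proposition \ref{p:ant} and Lemma
\ref{l:glue} give a Frobenius matrix $A$ with entries in $\cM_s$. We must remove its
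poles. Since its entries lie in $\cE^\dagger$, it has finitely many poles in the
annulus. Choose a nonzero $q_0\in F[u]$, with all its roots in the annulus, such that
$q_0A\in\Mat_d(\cO_s)$. Define polynomials $q_i$ by
$\varphi(q_{i+1})=\prod_{\zeta\in\mu_p}q_i(\zeta u)$. Then $q_i$ divides
$\varphi(q_{i+1})$, and for large $i$ all roots of $q_i$ have valuation greater than
$s$. Multiplying the basis by $q_1\cdots q_i$ changes $A$ into
\[q_i^{-1}\cdot\prod_{l=1}^i\frac{\varphi(q_l)}{q_{l-1}}\cdot q_0A\ \in\ \Mat_d(\cO_s).\]

This proves the formula of Theorem \ref{th2}. If $V$ is not potentially semi-stable,
then $\rho(V)\leq1/e_0$ by Theorem \ref{th1}. The first example below shows that
equality occurs.

\subsection{Two examples}\label{ss:ex}

Put $U_0=u^{-e_0}\varphi^{-\nu}(E)$. This is a polynomial of degree $e_0$ in $u^{-1}$,
congruent to $1$ modulo $p$. The character $\chi$ has Frobenius matrix $pE/E(0)$
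\cite[\S1.3.4]{Car}. Moreover $E/\varphi^{-\nu}(E)=\varphi(g)/g$ for
$g=\prod_{i=1}^\nu\varphi^{-i}(E)$. So $U_0$ corresponds to the product of
$\chi|_{G_\infty}$ and a tamely ramified character. As $K_\infty/K$ is totally wildly
ramified, this product extends to a character $\eta:G_K\to1+p\Z_p$ of Sen weight $1$.

For $a\in\Z_p\setminus\Z$, the character $\eta^a$ is not Hodge--Tate. Its Frobenius
matrix $U_0^a=\sum_i\binom ai(U_0-1)^i$ converges on $0<v(u)<1/e_0$. Hence
$\rho(\eta^a)=1/e_0$. This completes the proof of Theorem \ref{th2}, and shows that
$1/e_0$ cannot be lowered in condition (iii). If $a$ is also rational, then $U_0^a$ is
algebraic over $F(u)$. So algebraicity alone does not imply potential semi-stability.

The second example shows that unbounded meromorphic functions are needed in
condition (ii).

\begin{prop}
There is a potentially crystalline representation of $G_K$ none of whose Frobenius
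matrices is algebraic over $\Frac\Sk$.
\end{prop}

\begin{proof}
Choose a finite Galois extension $L/K$ on which the wild inertia group of $G_\infty$
acts nontrivially. By the normal basis theorem, there is a principal unit $q\in L$
whose conjugates have $\Q_p$-linearly independent logarithms. By Shapiro's lemma, the
Kummer class of $q$ defines an extension
\[0\to\operatorname{Ind}_{G_L}^{G_K}\Q_p(1)\to V\xrightarrow{\ w\ }\Q_p\to0.\]
Then $V$ is crystalline over $L$, and $b(V)>0$. The vector $w\in V^\vee$ lies in
$M^\dagger(V)$ and is fixed by $\varphi$. Let $I$ be the absolute Galois group of
$L^{\mathrm{ur}}K_\infty$.

\emph{An endomorphism of $V^\vee$ that commutes with $I$ and kills $w$ is zero.}
Otherwise its image contains a line on which $I$ acts by $\chi^{-1}$. Then a
nontrivial $\Z_p$-combination of the conjugates of $q$ has Kummer class zero on $I$.
By inflation--restriction for $L^{\mathrm{ur}}K_\infty(\mu_{p^\infty})/L^{\mathrm{ur}}$,
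the kernel of $H^1(L^{\mathrm{ur}},\Q_p(1))\to H^1(I,\Q_p(1))$ is spanned by the class
of $\pi$. It cannot contain the class of a principal unit of infinite order.

\emph{A horizontal endomorphism of $\cE'\otimes M^\dagger(V)$ that kills $w$ is zero.}
Such endomorphisms form a finite-dimensional vector space over the constant field of
$\cE'$. It is stable under $\varphi$, which is an isometry for the norm given by
$M(T)$. So it is an isocrystal of slope $0$, and over $W(\bar k)[1/p]$ it is spanned by
$\varphi$-invariant vectors. These are endomorphisms of $V^\vee$ that commute with $I$
and kill $w$, so they vanish.

Suppose now that a Frobenius matrix $A$, in a basis $\be=\bn P$, is algebraic over
$\Frac\Sk$. Write $w=\be\mathbf w$, and choose $\eps$ such that $B$, $P$ and $\mathbf w$
have entries in $\cM_\eps$. Let $\zeta\in\mu_{p^j}$. From
$\mathbf w=A_{[j]}\varphi^j(\mathbf w)$ we get $R_\zeta\mathbf w(\zeta u)=\mathbf w(u)$.
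Let $\gamma$ be an element of the absolute Galois group of $F(\zeta)\otimes\cM_\eps$, and
put $H=\gamma(R_\zeta)R_\zeta^{-1}$. By \eqref{e:R}, $H$ is a horizontal endomorphism. It
fixes $w$, and its entries are algebraic over $\Frac\Sk$.

The connection has a horizontal basis over $\Frac\cR'$, namely a basis of $D$. So the
entries of $H$ lie in $\Frac(\kappa\cR')$, for some finite extension of constants
$\kappa$. The Robba ring $\kappa\cR'$ is integrally closed and its units are bounded.
Hence an element of its fraction field that is algebraic over $\cE^\dagger$ lies in
$\kappa\cE'$. By the previous paragraph, $H=1$.

Thus $R_\zeta$ has entries in $F(\zeta)\otimes\cM_\eps$ for every $\zeta\in\mu_{p^\infty}$.
By \eqref{e:SR}, condition $(*)$ holds for every $s$ and all large $j$. Proposition
\ref{p:ant} gives $b(V)=0$, a contradiction.
\end{proof}

\section{The case of representations of finite height}

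We turn to Theorem \ref{th3}. Besides Gao's theorem, quoted in the introduction, we
use three facts.
\begin{enumerate}
\item[(K1)] If $V$ is semi-stable with weights in $[0,h]$, then $M(T)$ has a free
$\varphi$-lattice of height dividing $E^h$. An \'etale $\varphi$-module has at most one
free $\varphi$-lattice of finite $E(u)$-height \cite[2.1.12 and 2.1.15]{Kis}.
\item[(K2)] A finitely generated $\varphi$-stable $\Sk$-submodule of $M(T)$ has rank at
most $d$ \cite[Lemma 2.1.10]{Kis}. So bases of two free $\varphi$-lattices differ by an
element of $\GL_d(\Frac\Sk)$.
\item[(K3)] If $\fM$ is a $\varphi$-lattice, then $\fM[1/p]\cap M(T)$ is a free
$\varphi$-lattice \cite[\S2.1.1]{Car}.
\end{enumerate}
Replacing $(K,\pi)$ by $(K_i,\pi_i)$ replaces $\Sk$, $u$ and $M(T)$ by their images under
$\varphi^{-i}$, and does not change the element $E(u)$. So $\varphi^i$ is a bijection
between the $\varphi$-lattices for $K_i$ and those for $K$. It turns height dividing $U$
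into height dividing $\varphi^i(U)$.

\subsection{Galois subextensions of the Kummer tower}

\begin{lemma}\label{l:gal}
Let $(K^*,m^*)$ be $(K^t,m)$ or $(K^{\mathrm{ur}},m_0)$. A finite Galois extension of
$K^*$ contained in $K^*K_\infty$ is contained in $K^*K_{m^*}$.
\end{lemma}

\begin{proof}
The valuation of $\pi_n$ is not divisible by $p$ in the value group of $K^*K_n$. So
$K^*K_{n+1}/K^*K_n$ has degree $p$. It contains no new $p$-power root of unity: for
$\zeta_p$ this follows from the degree, and for the others from Kummer theory, since
roots of unity have valuation $0$.

Let $L$ be a subextension of $K^*K_n/K^*$ of index $p^i$. The norm of $\pi_n$ to $L$ is
$\zeta\pi_{n-i}$ for some $\zeta\in\mu_{p^n}$. By the above, $\zeta\in K^*$. So
$L=K^*K_{n-i}$. If $L/K^*$ is Galois, then $L$ contains $\mu_{p^{n-i}}$, whence
$n-i\leq m^*$.
\end{proof}

\subsection{Construction of lattices}\label{ss:lat}

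The sufficiency in part 2 of Theorem \ref{th3} is (K1) over $K_{m_0}$. For part 1, we
replace $K$ by $K_m$. We may then assume that $V$ is semi-stable over a tame extension
of $K$, with weights in $[0,h]$, and we must find a free $\varphi$-lattice of height
dividing $u^{p-1}E^h$.

Semi-stability is insensitive to unramified extensions. So there is $r$ prime to $p$
such that $V$ is semi-stable over $K'=K(\varpi_0)$, where $(\varpi_n)_n$ is an $r$-th
root of $\underline\pi$. For $K'$ and this tower, $\Sk$ becomes $\Sk'=W[[x]]$ with
$x^r=u$, and $M(T)$ becomes
\[M'=\bigoplus_{i=0}^{r-1}x^iM(T),\]
which is graded by $\Z/r\Z$. Let $\fM'\subset M'$ be the lattice given by (K1). After
adjoining $\mu_r$ to $W$, the automorphisms $x\mapsto\xi x$, for $\xi\in\mu_r$, commute
with $\varphi$ and fix $E$. By uniqueness they preserve $\fM'$. So $\fM'$ is graded.

By Nakayama's lemma, $\fM'$ has a homogeneous basis $(x^{-a_i}f_i)_i$, with $f_i\in M(T)$
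and $0\leq a_i<r$. The $f_i$ form a basis of $M(T)$ and an $\Sk$-basis of
$\fM=\fM'\cap M(T)$. Hence $\fM$ is a free $\varphi$-lattice. Since $\fM'$ has height
dividing $E^h$, we can write
\begin{equation}\label{e:ht}
E^hf_i=\sum_lc_{li}\,x^{a_i-pa_l}\,\varphi(f_l),\qquad c_{li}\in\Sk'.
\end{equation}
Each coefficient $c_{li}x^{a_i-pa_l}$ is a series in $u$ of order greater than $-pr$ in
$x$. So it lies in $u^{-(p-1)}\Sk$, and $\fM$ has height dividing $u^{p-1}E^h$.

\subsection{Necessity of the conditions}

Suppose that $M(T)$ has a $\varphi$-lattice. By (K3), $V$ has a Frobenius matrix
$A\in\Mat_d(\Sk)$. By Theorems \ref{th1} and \ref{th2}, $V$ is potentially semi-stable and
$b(V)=0$. So the wild inertia group $\Gal(\bar K/K^tK_\infty)$ of $G_\infty$ acts trivially
on $D_{\mathrm{pst}}(V)$. By Lemma \ref{l:gal}, so does $\Gal(\bar K/K^tK_m)$. Thus $V$ is
semi-stable over a finite tame extension of $K_m$.

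\paragraph{The sign of the weights.}
Passing to $K_m$ and then to $K'$ as above, we may assume that $V$ is semi-stable. Choose
$i\geq0$ such that $V(i)$ has non-negative weights. The lattice given by (K1) for $T(i)$
provides, after untwisting, a basis of $M(T)$ in which $\varphi$ has matrix
$A'\in\GL_d(\Sk[1/E])$. By (K2) applied to $T(i)$, there is $P\in\GL_d(\Frac\Sk)$ with
$PA=A'\varphi(P)$. Hence
\[PA_{[2n]}=A'_{[2n]}\,\varphi^{2n}(P)\qquad\text{for all }n.\]
Let $y$ be a root of $\varphi^n(E)$. As $n$ grows, $v(y)\to0$ and
$v(y^{p^{2n}})\to\infty$. Since $P$ and $P^{-1}$ have finitely many poles, both $P$ and
$\varphi^{2n}(P)$ are invertible at $y$ for large $n$. So is $\varphi^l(A')$ for $l\neq n$.
It follows that $\varphi^n(A')$ has no pole at $y$, that is, $A'\in\Mat_d(\Sk)$. So $T$ has
finite $E(u)$-height, and the weights are non-negative by Gao's theorem. This proves
part 1.

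\paragraph{Heights prime to $u$.}
Under the hypothesis of part 2, we can also assume that $\det A(0)\neq0$. Replace $K$ by
$K_m$ and use the notation of \S\ref{ss:lat}. Let $A'$ now be the matrix of $\varphi$ in
the basis $(x^{-a_i}f_i)$. Both $A$ and $A'$ lie in $\GL_d(F[[x]])$. By (K2), we have
$PA=A'\varphi(P)$, where $P=\operatorname{diag}(x^{a_i})P_1$ and $P_1\in\GL_d(\Frac\Sk)$.

The least $x$-adic order $\delta$ of an entry of $P$ therefore satisfies $\delta=p\delta$,
so $\delta=0$. The same holds for $P^{-1}$. Thus $P\in\GL_d(F[[x]])$. Its $i$-th row has
entries in $x^{a_i}F((u))$, so $a_i=0$ for all $i$. By \eqref{e:ht}, $T$ has finite
$E(u)$-height with respect to $K_m$. By Gao's theorem, $V$ is semi-stable over some $K_n$.
Lemma \ref{l:gal}, applied to the original field $K$ with $K^*=K^{\mathrm{ur}}$, shows
that $V$ is semi-stable over $K_{m_0}$. Theorem \ref{th3} is proved.

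\section{Some perspectives}

\subsubsection*{Non-integral weights}

Theorem \ref{th1} describes the representations with an algebraic Frobenius matrix when
the Sen weights are integers. The characters $\eta^a$ with $a$ rational show that there
are others. We do not have a Galois-theoretic description of the whole class.

\subsubsection*{The radius of an arbitrary representation}

When $V$ is not potentially semi-stable, Theorem \ref{th2} gives only the optimal upper
bound for $\rho(V)$. It would be interesting to compute $\rho(V)$ in this case from the
ramification of the quotients $T/p^nT$.

\end{document}
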